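# Tight area bounds for ideal drawings of trees, and $O(n\log n)$ area for outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal drawing of an ordered rooted tree is a planar, straight-line, strictly upward, order-preserving grid drawing. We prove that the worst-case area of ideal drawings of $n$-node trees is $\Theta\big(n(\log n/\log\log n)^2\big)$. The previous bounds were $\Omega(n\log n)$ and $n2^{O(\sqrt{\log n})}$, and the former was conjectured to be tight. We also prove that every $n$-vertex outerplanar graph has an outerplanar straight-line drawing on an $n\times O(\log n)$ grid, improving the previous area bound $n2^{O(\sqrt{\log n})}$.

## 1. Introduction

Vertices are placed at integer points. The *width* and *height* of a drawing are the numbers of columns and rows of its bounding box, and its *area* is their product. A drawing of an ordered rooted tree is *ideal* if it is planar and straight-line, every child is strictly below its parent, and the edges to the children leave each node in the prescribed left-to-right order. Logarithms have base 2, and
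$$\lambda=\frac{\log n}{\log\log n}.$$

### Previous results

**Trees.** Ideal drawings may need area $\Omega(n\log n)$ (Crescenzi, Di Battista and Piperno [8]). Area $O(n\log n)$ suffices if one drops the order requirement [8], drops upwardness (Garg and Rusu [13]), or allows bends (Chan [6]; see also Biedl [4]).

With all requirements in force, area $O(n\log n)$ suffices for binary trees [13], and $O(\Delta n\log n)$ suffices for maximum degree $\Delta$ (Biedl [5]). For general trees the best bound has been Chan's $O(n4^{\sqrt{2\log n}})$ from 1999 [6]; see Table 1 of [7]. Biedl [4], following Di Battista and Frati [10], lists as an open problem the conjecture that $O(n\log n)$ always suffices.

**Outerplanar graphs.** Biedl [3] obtained area $O(n\log n)$ when bends are allowed. For straight-line drawings, Di Battista and Frati [9] obtained $O(n^{1.48})$ and Frati [11] obtained $O(\Delta n\log n)$. The best general bound has been $O(n2^{\sqrt{2\log n}}\sqrt{\log n})$, due to Frati, Patrignani and Roselli [12]; see [2] for a recent account.

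### New results

**Theorem 1.** Every ordered rooted tree with $n$ nodes has an ideal drawing of height at most $2n$ and width $O(\lambda^2)$.

**Theorem 2.** There is a constant $c>0$ such that, for every sufficiently large $n$, some ordered rooted tree with $n$ nodes and maximum degree $O(\log^4 n)$ has the following properties. Every ideal drawing has height at least $n/2$. Every ideal drawing of width at most $c\lambda^2$ has height at least $n\,2^{\lambda/20}$.

Hence **the worst-case area of ideal drawings is $\Theta\big(n(\log n/\log\log n)^2\big)$**, and the $O(n\log n)$ conjecture is false.

**Theorem 3.** Every outerplanar graph with $n\ge2$ vertices has a planar straight-line grid drawing, with all vertices on the outer face, of width at most $n$ and height at most $6\lceil\log n\rceil+2$.

We do not claim that the area in Theorem 3 is optimal.

### Ideas and credit

The square in the tree bound has a simple explanation. Consider a path with many wide subtrees on both sides, drawn in $W$ columns. The path must repeatedly jump from one side of the drawing to the other. Jumping once every $s$ nodes costs about $s$ columns, and the extra height of the jumps is affordable when $s^2$ is at least of order $W$. Each of about $\lambda$ levels of recursion therefore costs about $\sqrt W$ columns, which gives $W\approx\lambda^2$.

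The proofs are self-contained, but several ingredients are borrowed. We use the standard stacking of subtrees [8], decomposition by subtree size [6], paths that alternate between two sides [13, 5], postponement of subtrees along reserved columns [4, 5], and a shifting argument in the style of Baker [1]. Lemma 5 is a variant of Biedl's bypassing lemma [4]. In [5] she observed, for drawings of exactly optimal width, that a wide subtree can force a neighbouring edge to be steep.

In Sections 2 and 3 the $y$-coordinate increases **downward**.

## 2. Proof of Theorem 1

Let $L$ be the least positive integer with $(32L)^L\ge n$, so $L=O(\lambda)$. Put
$$s=64L,\qquad q=s/2,\qquad A=2Ls,\qquad W=4Ls=256L^2.$$
Note that $s^2=16W$. The parameter $D$ in the next lemma trades width for height.

**Lemma 4.** Let $j$ and $D$ be integers with $0\le j\le L$ and $s\le D\le A-js$. Every ordered tree with $m\le q^j$ nodes has an ideal drawing with its root at the top-left corner, width at most $D+3js$, and height at most $mA/D$.

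Taking $j=L$ and $D=Ls$ gives Theorem 1. Note that always $D+3js\le W$. By applying the lemma to the mirror image of a tree, we can put the root at the top-right corner instead.

*Proof.* We use induction on $j$. The case $j=0$ is trivial, and for $j\ge1$ we may assume $m>q^{j-1}$.

**Decomposition.** The *skeleton* $S$ consists of the nodes whose subtrees have more than $q^{j-1}$ nodes. It is a rooted tree with fewer than $q$ leaves, so fewer than $q$ of its nodes have two or more children in $S$. The components outside $S$ are the *pendant* subtrees. Each has at most $q^{j-1}$ nodes.

At least $s/2$ residues modulo $s$ do not occur as the depth of a branching node of $S$. Among them there is a residue $\rho$ such that the pendant subtrees whose parents have depth $\equiv\rho$ contain at most $2m/s$ nodes in total. Call these pendant subtrees *special* and the others *ordinary*.

An edge of $S$ whose upper end has depth $\equiv\rho$ is a *jump*. Its upper end has no other child in $S$. Deleting the jumps splits $S$ into *blocks*, each with at most $s$ levels.

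Put $e=\lceil D/2\rceil$ and $w=D+s+3(j-1)s$. By induction, draw the pendant subtrees in boxes as follows.

- An ordinary subtree uses parameter $D+s$. Its box has width at most $w$, and at most $A/(D+s)$ rows per node.
- A special subtree uses parameter $D+s-e$. Its box has width at most $w-e$, and at most $2A/D$ rows per node.

Both parameters lie between $s$ and $A-(j-1)s$.

**Layout.** Let $\ell(u)$ be the number of leaves of $S$ in the subtree of $u$. We describe a procedure that draws the subtree of a block root $u$ in a window of $\omega$ columns, where
$$w+s+\ell(u)\le\omega\le W. \tag{1}$$
Number these columns $1,\dots,\omega$. The procedure puts $u$ in column 1, and its mirror version puts $u$ in column $\omega$. Rows are allocated from top to bottom.

*Phase 1.* Traverse the block of $u$ in preorder, taking children from right to left. Each visited node $v$ receives the next free row.

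If no jump starts at $v$, all its children go in column $x(v)+1$. A child in the block is visited recursively, and a pendant box is placed in the next free rows.

Otherwise, let $vz_i$ be the jump, the $i$-th one met in this traversal.

1. Stack the boxes of the children to the right of $z_i$ in the next free rows, with their roots in column $x(v)+e$. Let $g\ge0$ be their total height.
2. Put $z_i$ in column $\omega-i+1$ and row $y(v)+\lfloor gW/e\rfloor+1$.
3. Continue below that row, stacking the remaining boxes of $v$ with their roots in column $x(v)+1$.

*Phase 2.* Let $z_1,\dots,z_r$ be the lower ends of the jumps met. For $i=r,r-1,\dots,1$, run the mirror procedure for $z_i$ in columns $1,\dots,\omega-i+1$, using the next free rows. The node $z_i$ itself keeps the position it already has.

Since $\sum_i\ell(z_i)\le\ell(u)$, we have $r\le\ell(u)$, and each recursive call satisfies (1). We start at the root with $\omega=w+2s=D+3js$.

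**The drawing is ideal.** All edges go strictly downward. Nodes of the current block lie in columns at most $s$. Its boxes therefore lie in columns at most $s+w\le\omega-r$, strictly left of every $z_i$.

Consider first the edges from a block node $v$ to children in column $x(v)+1$. They run between two adjacent columns and appear in the correct order. In the rows they pass, all descendants of $v$ lie in columns at least $x(v)+1$, and all edges out of proper ancestors of $v$ in the block lie in $x\le x(v)$. So these edges create no crossing in Phase 1.

A jump $vz_i$ has slope greater than $g/e$, since its horizontal extent is at most $W$. It therefore passes below the boxes of step 1 and the edges leading to them. It ends above the boxes of step 3, whose edges from $v$ are steeper than the jump. Thus it creates no crossing, and the order at $v$ is correct.

No jump starts at $z_i$, so all children of $z_i$ lie in column $x(z_i)-1$. Apart from their ends, the edges to them lie strictly between columns $x(z_i)-1$ and $x(z_i)$. Every node or box placed after $z_i$, up to the completion of its subtree, lies in columns at most $x(z_i)-1$. Hence these long edges cross nothing, and they appear in the correct order.

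**Height.** Each skeleton node uses one row, and $1\le A/(D+s)$. Each box uses its own height, except that the boxes of step 1 are charged an extra factor of at most $W/e\le 2W/D$. The total height is therefore at most
$$\frac{mA}{D+s}+\frac{2m}{s}\cdot\frac{2A}{D}\cdot\frac{2W}{D}
=mA\left(\frac1{D+s}+\frac{s}{2D^2}\right)\le\frac{mA}{D}.$$
Here we used $s^2=16W$ and $s\le D$. ∎

## 3. Proof of Theorem 2

### 3.1 Two geometric lemmas

Fix an ideal drawing of a forest in $w$ consecutive columns. Let $p$ be a point on one of these columns, not necessarily a grid point. A *$p$-arc* is a simple curve contained in the drawing whose ends lie on the column of $p$, one strictly above $p$ and one strictly below it.

**Lemma 5.** A family of $p$-arcs that are pairwise disjoint, except possibly at common ends, has at most $w$ members.

*Proof.* At most one arc contains $p$. Each other arc contains a smaller $p$-arc whose interior lies strictly on one side of the column.

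Take two such subarcs on the right side. Each bounds a region together with a segment of the column, and both regions contain the points immediately right of $p$. The subarcs have disjoint interiors, so the regions are nested, and the inner subarc has strictly smaller maximum $x$-coordinate. These maxima are attained at nodes, so they are integers. Hence there are at most as many right subarcs as columns right of $p$. The left side is symmetric. ∎

A *branch* at a node $v$ consists of the edge to a child together with the subtree of that child, with the point $v$ removed. Two downward paths from $v$ in different branches keep their left-to-right order on every horizontal line below $v$ that both meet.

**Lemma 6.** Let $v$ be a node.

(a) All but at most $w$ branches at $v$ lie strictly on one side of the column of $v$.

(b) For any point $p$ on a column, at most $w$ branches at $v$ meet that column both above and below $p$.

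(c) Let $e$ be an edge from $v$ to a child $z$, and let $x$ be an integer with $x(v)<x\le x(z)$. Every branch to the left of $e$ in the order at $v$ meets column $x$ only below $e$. All but at most $w$ branches to the right of $e$ meet column $x$ only above $e$.

*Proof.* For (a), apply Lemma 5 with $p$ just below $v$, using arcs that start at $v$. Part (b) is immediate from Lemma 5.

For (c), let $p$ be the point of $e$ on column $x$. A downward path in a left branch stays strictly left of $e$, and hence of column $x$, down to the height of $p$. If a right branch meets column $x$ below $p$, then the downward path to that point is right of $p$ at the height of $p$. This path has therefore also met column $x$ above $p$. Now apply (b). ∎

### 3.2 The trees

Fix a sufficiently large integer $W$, and put $k=2W^2$ and $B=2k^2=8W^4$.

For an ordered tree $T$, the *comb* $P(T)$ is built on a path $v_1,\dots,v_{k+1}$ with root $v_1$. For $i\le k$, the children of $v_i$ are, from left to right, the roots of $k$ copies of $T$, the node $v_{i+1}$, and the roots of $k$ more copies of $T$. The node $v_{k+1}$ is a leaf. We call $v_1,\dots,v_k$ the *spine*. Each spine node has $k$ *left* and $k$ *right* branches containing copies of $T$, together called its *side branches*.

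Let $T_0$ be a single node and $T_{j+1}=P(P(T_j))$. These trees are mirror-symmetric. Since $|P(T)|=B|T|+k+1$, we have
$$B^{2j}\le|T_j|\le2B^{2j}.$$

Drawings of different subtrees may interleave, so we prove a bound for many copies at once. Put $C=1536$ and
$$f_j(w)=\frac{B^{2j}}{W}\;2^{\,j-C\sqrt w-\sqrt W}.$$

**Proposition 7.** Let $1\le w\le W$. If a forest of $N\ge1$ copies of $T_j$ has an ideal drawing within $w$ consecutive columns and $h$ consecutive rows, then $h\ge Nf_j(w)$.

*Proof.* For $j\le\sqrt W$ this follows by counting grid points. Assume the statement for $j$, where $j+1>\sqrt W$. Put $f=f_j(w)$. Suppose for a contradiction that $N$ copies of $T_{j+1}$ are drawn in columns $1,\dots,w$ and $h$ rows, with
$$h<Nf_{j+1}(w)=2NB^2f.$$
By Lemma 6(a), a drawing of $P(T)$ of width at most $W$ contains a strictly narrower drawing of $T$. Hence $w\ge j+1>\sqrt W$, and in particular $w$ is large.

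Call the $N$ trees *outer combs*, their copies of $P(T_j)$ *inner combs*, and the copies of $T_j$ attached to the inner spines *atoms*.

We have $\sqrt w-\sqrt{w-d}\ge d/(2\sqrt w)$ for $0\le d\le w$. The induction hypothesis therefore gives the following density bound.

> **(D)** At most $(r/f)\,2^{-Cd/(2\sqrt w)}$ atoms lie within $r$ given consecutive rows and avoid the leftmost $d$ columns. The same holds for the rightmost $d$ columns.

Put $t=\lfloor\sqrt w/64\rfloor\ge\sqrt w/128$. For $d=it$, the bound in (D) is at most $64^{-i}r/f$.

**Step 1: the spines oscillate.** Put $a=\lceil w/4\rceil$ and $b=w+1-a$, so $b-a\ge w/3$. An atom is *wide* if it has a node with $x\le a$ and a node with $x\ge b$. By (D), the number of atoms that are not wide is at most
$$4NB^2\,2^{-\sqrt w}\le N/2,$$
since $\sqrt w>W^{1/4}$ and $W$ is large. Discard every outer comb containing such an atom. The number $M$ of remaining outer combs is at least $N/2$, so
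$$h<4MB^2f. \tag{2}$$

Let $v$ be a node of a remaining inner or outer spine. Each of its side branches contains a wide atom. By Lemma 6(a), some side branch lies strictly on one side of $v$. Hence either $x(v)<a$, and we call $v$ *western*, or $x(v)>b$, and we call $v$ *eastern*.

If $v$ is western, no side branch can lie strictly left of its column. So all but at most $w$ of them lie strictly to the right. These include a left branch, and therefore the path edge leaving $v$ goes strictly to the right. The eastern case is symmetric.

Split each spine into maximal *runs* of western or of eastern nodes. Along a run, $x$ is strictly monotone, so a run has at most $w$ nodes. An edge between consecutive runs is a *jump*. Every jump crosses the whole strip $a\le x\le b$, and successive jumps of a spine have opposite directions. Since $k\ge3w$, every spine has a rightward jump and a leftward jump.

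**Step 2: there are many outer jumps.** By (D) and (2), fewer than $MB^2/8$ atoms avoid the leftmost $t$ columns or avoid the rightmost $t$ columns.

Consider an outer spine node that is not among the first $t$ nodes of its run. If it is western, then its $x$-coordinate exceeds $t$. At least $2k-w\ge k$ of its side branches lie to its right, so they contain at least $kB$ atoms avoiding the leftmost $t$ columns. The eastern case is symmetric. There are therefore at most $MB/(8k)=Mk/4$ such nodes.

The outer spines have $Mk$ nodes in total, so they have at least $3Mk/(4t)$ runs. They thus have at least $3Mk/(4t)-M\ge Mk/(2t)$ jumps. After reflecting the drawing if necessary,
$$\text{at least } \frac{Mk}{4t}\text{ outer jumps go to the right.} \tag{3}$$

**Step 3: confined atoms.** To apply (D) to a band of rows, we must control the atoms cut by its boundary.

For an inner spine node $u$, let $u^+$ be the next node of the same spine in the same column, if there is one. An atom attached to $u$ is *confined* if $u^+$ exists and the atom lies strictly between the rows of $u$ and $u^+$.

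*Every inner comb has at least $B/4$ confined atoms.* Indeed, $u^+$ exists for at least $k-w$ spine nodes $u$. Suppose such a $u$ is western. At least $k-w$ of its left branches lie strictly right of its column. None of these reaches the row of $u^+$, since on that row it would have to lie left of $u^+$. The eastern case is symmetric. This gives at least $(k-w)^2\ge B/4$ confined atoms.

*Every horizontal line meets at most $2kw^2$ confined atoms.* If the line $y=y_0$ meets a confined atom attached to $u$, then the spine path from $u$ to $u^+$ is a $p$-arc for $p=(x(u),y_0)$. For a fixed column, these arcs belong to different spines, so by Lemma 5 there are at most $w$ of them. Thus there are at most $w^2$ such nodes $u$, each with $2k$ atoms.

**Step 4: outer jumps are steep.** Let $e$ be a rightward outer jump with upper end $v$ and slope $\sigma=\Delta y/\Delta x$. We claim that
$$\sigma\ge\frac{kBf}{32t}. \tag{4}$$

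By Lemma 6(a) and (c), at least $k-w^2\ge k/2$ right branches at $v$ lie strictly right of $v$ and meet each of the columns $x(v)+1,\dots,a$ only above $e$. These branches contain at least $kB/8$ confined atoms. All these atoms are wide, so each has its leftmost column in $(x(v),a]$.

For $1\le i\le w$, consider those whose leftmost column lies in $((i-1)t,\,it]$. Each lies below the row of $v$ and avoids the leftmost $(i-1)t$ columns. Its leftmost nodes lie above $e$, and hence above the line $y=y(v)+\sigma it$.

By Step 3, at most $2kw^2$ of these atoms meet that line. The others lie in a common band of at most $\sigma it$ rows, to which (D) applies. Summing over $i$ gives
$$\frac{kB}{8}\le 2kw^3+\frac{\sigma t}{f}\sum_{i\ge1}i\,64^{1-i}\le\frac{kB}{16}+\frac{2\sigma t}{f}.$$
This proves (4).

**Step 5: outer jumps cannot share height.** The *central part* of a jump is its part in the strip $a\le x\le b$. We claim that the central parts of distinct rightward outer jumps have disjoint $y$-ranges.

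Let $e$ and $e'$ be two such jumps, with upper ends $v$ and $v'$, where $e$ is above $e'$ in the strip. Since $k>2w$, Lemma 6(b) and (c) let us choose:

- a left branch $F$ at $v$ that meets column $a$ only below $e$, and only on one side of $e'$;
- a right branch $F'$ at $v'$ that meets column $a$ only above $e'$, and only on one side of $e$.

Both branches do meet column $a$, because they contain wide atoms.

Suppose that $F$ meets column $a$ below $e'$, and that $F'$ meets it above $e$. Form a curve by going from column $a$ back along $e$ to $v$, and then along a path in $F$ until it first reaches column $a$. Form a second curve in the same way from $e'$, $v'$ and $F'$. These curves are disjoint and lie in the half-plane $x\le a$. From top to bottom, their ends on column $a$ belong to $F',e,e',F$. The ends of the two curves thus alternate, which is impossible.

So one of $F$ and $F'$ meets column $a$ only between $e$ and $e'$. That branch contains an inner spine, and hence a leftward jump $g$. By planarity, $g$ lies between $e$ and $e'$ throughout the strip. Writing $y_e(x)$ for the $y$-coordinate of $e$ on column $x$, we obtain
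$$y_e(b)<y_g(b)<y_g(a)<y_{e'}(a).$$
This proves the claim.

**Conclusion.** By (3), (4) and Step 5,
$$h\ge\frac{Mk}{4t}\cdot\frac{kBf}{32t}\cdot\frac w3=\frac{w}{768\,t^2}\,MB^2f\ge\frac{16}{3}MB^2f.$$
This contradicts (2). ∎

### 3.3 Choice of parameters

Let $c=(200(C+1))^{-2}$ and $W=\lfloor c\lambda^2\rfloor$, with $n$ large. Then $B^2=64W^8\le(\log n)^{16}$. Let $j$ be maximal with $2B^{2j}\le n/2$. Then $B^{2j}>n/(4B^2)$ and $j\ge\lambda/17$.

Hang $T_j$ below a path of $n-|T_j|\ge n/2$ nodes. The resulting tree has maximum degree $2k+2=O(\log^4n)$, and the path forces height at least $n/2$. By Proposition 7, every ideal drawing of width at most $W$ has height at least
$$f_j(W)\ge\frac{n}{4B^2W}\,2^{\lambda/17-\lambda/200}\ge n\,2^{\lambda/20},$$
because $4B^2W=(\log n)^{O(1)}=2^{o(\lambda)}$. This proves Theorem 2. ∎

## 4. Proof of Theorem 3

We again move the large part of the graph back and forth between two sides of the drawing. Without upwardness, these moves need no extra columns. In this section rows are numbered **upward**.

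### 4.1 Pieces

A *piece* is a maximal outerplanar graph, possibly a single edge, with a distinguished outer edge called its *base*. The vertices outside the base are its *own* vertices, and their number is its *size*. Every other edge cuts off a *subpiece* on the side away from the base, with that edge as its base.

Consider a piece of positive size with base $ab$. The third vertex of the triangle on $ab$ is the *apex*. The outer cycle minus the edge $ab$ is the *outer path*. The own vertices adjacent to $a$ or $b$, in their order along the outer path, form a path called the *first layer*. The vertex $a$ is adjacent to its initial part, up to the apex, and $b$ is adjacent to its final part, from the apex on. The rest of the piece consists of the subpieces on the edges of the first layer.

**Lemma 8.** Let $k\ge0$. Every piece of size $m<2^k$ has planar straight-line grid drawings of the following three kinds, for either naming of its base vertices.

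- **Corner.** Let the base be $pq$, with $p$ given on row 0 and $q$ given on row 1, both with $x\le0$. For each $\varepsilon\in\{0,1\}$, the own vertices can be placed in $[1,m]\times[\varepsilon,\varepsilon+6k]$. Those adjacent to $p$ lie on row 1, and those adjacent to $q$ lie on rows 1 and 2.
- **Flat.** Let the base be $ab$, with both vertices given on row 0 and $a$ left of $b$. The own vertices can be placed in $[1,m]\times[1,6k+1]$, with the first layer on row 1.
- **Spanning.** Let the base be $ab$, with $a$ given on row 0 and $b$ given on row $h\ge6k+2$, both with $x\le0$. The own vertices can be placed in $[1,m]\times[1,h-1]$.

We freely use translated and reflected versions of these drawings.

*Proof.* We use induction on $k$. Pieces of size 0 are trivial, which covers $k=0$. For $k\ge1$ we first construct corner drawings, by a second induction on $m$, and then derive the other two kinds.

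### 4.2 Corner drawings

Put $H=\varepsilon+6k$. Call a subpiece *heavy* if its size is at least $2^{k-1}$, and *light* otherwise. Among subpieces with disjoint sets of own vertices, at most one is heavy.

Define up to three paths, stopping as soon as there is no heavy subpiece.

- $Z_1$ is the path formed by the neighbours of $p$, starting at $q$.
- If an edge of $Z_1$ carries a heavy subpiece, $Z_2$ is the first layer of that subpiece.
- If an edge $\alpha\beta$ of $Z_2$ carries a heavy subpiece, $Z_3$ is the first layer of that subpiece.

If an edge $p'q'$ of $Z_3$ carries a heavy subpiece, call that subpiece $R$. Here $\alpha$ precedes $\beta$, and $p'$ precedes $q'$, on the outer path from $q$ to $p$. All other subpieces on edges of the paths $Z_i$ are light.

**A preliminary drawing.** Omit the own vertices of $R$, if it exists, and let $m'$ be the number of own vertices that remain. Put $Z_i$ on row $i$. Allocate columns $1,\dots,m'$ in the order of the outer path: one column to each vertex of the $Z_i$ other than $q$, and as many consecutive columns to each light subpiece as its size. Give each light subpiece a flat drawing above its base, using the lemma for $k-1$.

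Each subpiece lies above its base and between the columns of its base vertices. The edges between consecutive paths appear in left-to-right order. So this drawing is planar. Its own vertices lie in rows $1,\dots,H-2$, because $3+6(k-1)+1\le H-2$. The neighbours of $p$ and $q$ are on the required rows. If $R$ does not exist, we are done.

**Lifting the base of $R$.** The vertices $p'$ and $q'$ lie in consecutive columns $X$ and $X+1$. Let $u$ be the predecessor of $p'$ on $Z_3$, and let $v$ be the successor of $q'$. Let $U$ and $V$ be the light subpieces on $up'$ and $q'v$, of sizes $m_U$ and $m_V$. If $u$ or $v$ does not exist, omit the corresponding operations below.

Erase the own vertices of $U$ and $V$, and move six vertices to the following positions:
$$\begin{aligned}
p'&=(X,H), & q'&=(X+1,H-1),\\
u&=(X-1,3), & v&=(X+2,3),\\
\alpha&=(X,2), & \beta&=(X+1,2).
\end{aligned}$$
Give $U$ a spanning drawing facing left, with its own vertices in columns $X-1-m_U,\dots,X-2$. Give $V$ a spanning drawing facing right, with its own vertices in columns $X+3,\dots,X+2+m_V$. The lemma for $k-1$ applies, since the ends of each base are at least $H-4\ge6(k-1)+2$ rows apart.

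We check planarity. Between two consecutive rows, two segments cross exactly when their ends appear in opposite orders on those rows.

*Up to row 3.* The vertices $\alpha,\beta,u,v$ have moved along their rows without changing the order on those rows. The edges from $\{\alpha,\beta\}$ to $\{p',q'\}$ do not cross each other. Indeed, $\alpha\beta q'p'$ is a convex quadrilateral, and by outerplanarity at most one of its diagonals is an edge. These edges meet row 3 within $[X,X+1]$, as they did before, so their order relative to all other segments is unchanged.

*Above row 3.* These edges and $p'q'$ stay within $X\le x\le X+1$. The drawing of $U$ lies left of this strip, touching it only at $p'$. The drawing of $V$ lies right of it, touching it only at $q'$. Between rows 3 and 4, all edges of $U$ are incident to $u$. On and above row 4, $U$ stays within $X-1-m_U\le x\le X$, the range that it occupied before. So $U$ crosses none of the flat drawings. The same holds for $V$.

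**Drawing $R$.** The piece $R$ is smaller than the current piece. By the induction on $m$, it has an upside-down corner drawing with the same $k$, with parameter $0$ in place of $\varepsilon$, and with $p',q'$ in the roles of $p,q$. Its own vertices lie in
$$[m'+1,m]\times[H-6k,H]=[m'+1,m]\times[\varepsilon,H].$$
Thus the heavy subpiece needs no additional rows.

Everything drawn earlier lies in the half-plane $x\le m'$. The only new edges entering this half-plane are incident to $p'$ or $q'$.

Within the half-plane, the new edges at $p'$ stay strictly above row $H-1$, where all old edges are incident to $p'$. The new edges at $q'$ go to the right and stay strictly above row $H-2$. In that region all old edges are incident to $q'$. A new edge cannot overlap an old edge with the same end, because the old edge reaches the next row within the half-plane and the new edge does not. Hence the drawing is planar.

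The neighbours of $p$ and $q$ have not changed rows. This completes the corner drawing.

### 4.3 Flat drawings

Let $c$ be the apex, and let $m_1$ be the size of the subpiece on $ac$. Put $c$ at $(m_1+1,1)$.

Give the subpiece on $bc$ a corner drawing to the right of $c$, with $p=b$, $q=c$ and $\varepsilon=1$. Give the subpiece on $ac$ a mirrored corner drawing to the left of $c$, with $p=a$, $q=c$ and $\varepsilon=1$.

On and above row 1, the two drawings meet only at $c$. Below row 1 there are only edges from $a$ or $b$ to row 1. The neighbours of $a$ on row 1 are at or left of $c$, and those of $b$ are at or right of $c$. So $a$ and $b$ can be moved to their prescribed positions on row 0, and the resulting drawing is planar.

### 4.4 Spanning drawings

Let $c$ be the apex. At least one of the subpieces on $ac$ and $bc$ is light. After reflecting top to bottom if necessary, assume it is the one on $ac$, and let $m_1$ be its size. Put $c$ at $(1,h-1)$.

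Give the subpiece on $ac$ a spanning drawing with own vertices in $[2,m_1+1]\times[1,h-2]$, using the lemma for $k-1$. Give the subpiece on $bc$ an upside-down corner drawing with $p=b$, $q=c$ and $\varepsilon=1$. Its own vertices lie in $[m_1+2,m]\times[h-1-6k,h-1]$, and $h-1-6k\ge1$.

The first drawing lies in the half-plane $x\le m_1+1$, on or below row $h-1$. Above row $h-2$ it has only edges incident to $c$, and all of these reach row $h-2$.

In the same half-plane, the second drawing has only edges at $b$ and edges at $c$. The former lie above row $h-1$, except at the point $c$. The latter lie strictly above row $h-2$. So the two drawings meet only at $c$.

Finally, the edge $ab$ lies in $x\le0$. Every other edge meeting this half-plane joins $a$ or $b$ to a point strictly right of the line $ab$. So $ab$ is not crossed. This completes the proof of Lemma 8. ∎

### 4.5 Completing the proof

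Add edges to make the given graph maximal outerplanar, and choose an outer edge $ab$ as its base. Take $k=\lceil\log n\rceil$, and use a flat drawing with $a=(0,0)$ and $b=(n-1,0)$. The drawing is planar, has width $n$, and has height at most $6k+2$.

It remains to show that all vertices lie on the outer face. First, any two triangles sharing an edge are drawn on opposite sides of that edge. For consecutive triangles in the fan at $p$, or between a base and its first layer $Z_2$ or $Z_3$, this follows from the left-to-right order of their edges. Every other shared edge is the base of a subpiece in one of the constructions. The stated coordinates put the apex of that subpiece on the side opposite to the preceding triangle. In particular, after the lifting, $\alpha$ and $\beta$ lie right of the line $up'$, and left of the lines $vq'$ and $p'q'$.

Now add the triangles one at a time, starting at $ab$. Suppose the triangles added so far triangulate a simple polygon with all their vertices on its boundary. The next triangle is attached to a boundary edge. By planarity, the only bounded face that could contain its new vertex is the old triangle on that edge, and this is excluded by the previous paragraph. So the two new edges run outside the polygon.

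The interior of the polygon is connected, avoids the boundary of the new triangle, and has points outside that triangle. It is therefore disjoint from the new triangle, and the invariant persists. Deleting the added edges at the end proves Theorem 3. ∎
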